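# LOCALLY NONSOLVABLE OPERATORS OF GRUSHIN TYPE WITH VARIABLE COEFFICIENTS IN THE PLANE

Claude

*Autonomous unpublished manuscript*

ABSTRACT. The locally nonsolvable operators of Grushin type in the plane are classified for arbitrary real analytic coefficients. According to the parity of the type, the coefficient of the commutator is either rigid, or has a free odd part which determines a convergent even part. For smooth real coefficients we find exactly which Taylor series decide solvability.

## 1. INTRODUCTION

Call a differential operator $L$ locally solvable at $p$ if $L\mathcal D'(U)\supset C_0^\infty(U)$ for some neighborhood $U$ of $p$. No general criterion is known when $L$ has double characteristics. Christ, Karadzhov and Müller [2] proposed the test case

$$\sum_j X_j^2+i\sum_{j,k}a_{j,k}[X_j,X_k],\tag{1.1}$$

where the real vector fields $X_j$ satisfy Hörmander's bracket condition.

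Let $X=\partial_x$ and $Y=x^{m-1}\partial_t$ in $\mathbf R^2$, with $m\ge2$, and let

$$L=X^2+Y^2+ia(x,t)[X,Y]+V(x,t).\tag{1.2}$$

For constant $a$ and $V=0$ the exceptional values are classical [3], [7]. They form the set $\Sigma_m$ given by

$$(m-1)\Sigma_m=\begin{cases}m(2\mathbf Z+1)&m\text{ odd},\\ m(2\mathbf Z+1)\pm1&m\text{ even}.\end{cases}$$

For coefficients independent of $t$, criteria in terms of formal power series go back to the concatenations of Treves [13]. The case where $V=0$ and $a=a(x)$ is real was treated in [2], following the three dimensional analysis in [1]. For even $m$ and $a(0)\in\Sigma_m$, nonsolvability was shown there to be equivalent to an infinite sequence of polynomial relations among the Taylor coefficients of $a$. Convergence of the resulting series was not addressed. For odd $m\ge5$, up to $m-3$ Taylor coefficients were left undetermined.

We allow $a$ and $V$ to be complex valued and to depend on both variables, so that separation of variables is unavailable. The words even and odd, applied to functions, refer to $x$.

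**Theorem 1.1.** *Let $V$ be a real analytic germ at $0\in\mathbf R^2$, and consider the operators (1.2) with $a$ real analytic.*

- *If $a(0)\notin\Sigma_m$, then $L$ is locally solvable at $0$.*
- *Let $m$ be odd and $b\in\Sigma_m$. There is exactly one analytic germ $a$ with $a(0)=b$ for which $L$ is **not** locally solvable at $0$. If $V=0$, it is the constant $b$.*
- *Let $m$ be even, $b\in\Sigma_m$, and let $o(x,t)$ be any odd analytic germ. There is exactly one analytic germ $a$ with $a(0)=b$ and odd part $o$ for which $L$ is **not** locally solvable at $0$. It is real if $V=0$ and $o$ is real, and it is independent of $t$ if $V$ and $o$ are.*

The first conclusion is known [4]. The form (1.2) entails little loss of generality: outside a discrete set depending only on the vector fields, every analytic operator (1.1) in the plane is either elliptic or reducible to it (Proposition 8.1). The points of that discrete set are not treated here.

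For smooth coefficients write $a\sim\sum a_n(t)x^n$ and $V\sim\sum V_n(t)x^n$. Put $d=1$ for odd $m$ and $d=2$ for even $m$. A function is called flat if it vanishes to infinite order at $0$.

**Theorem 1.2.** *For each $b\in\Sigma_m$ there are polynomials $P_0=b,P_d,P_{2d},\dots$ with the following properties. The arguments of $P_n$ are the $V_j$ with $j\le n-2$, the $a_j$ with $j<n$ and $d\nmid j$, and their derivatives in $t$. For $a,V\in C^\infty$ with $a(0)=b$, let $\nu$ be the least $n\in\{0,d,2d,\dots\}$ for which $a_n-P_n$ is not flat, with $\nu=\infty$ if there is none.*

- *If $\nu=\infty$, then $L$ is not locally solvable at $0$.*
- *If $\nu<\infty$ and $a_n=P_n$ near $t=0$ for all multiples $n<\nu$ of $d$, then $L$ is locally solvable at $0$.*

*In particular, if $a,V$ are analytic, or independent of $t$, then $L$ is locally solvable at $0$ if and only if $\nu<\infty$.*

When $m$ is odd and $V=0$, we have $P_n=0$ for $n\ge1$. Thus this contains both theorems of [2], and the exceptional set of indices in its Theorem 1.2 is empty.

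In [2], solvability always depends on the Taylor series alone. In two variables this fails, beyond a sharp threshold.

**Theorem 1.3.** *Let $V=0$, and let $a\in C^\infty$ be real with $a(0)\in\Sigma_m$.*

- *If $\nu\le d$, then $L$ is locally solvable at $0$.*
- *If $d<\nu<\infty$, then among the smooth real functions with the same Taylor series at $0$ as $a$, some give operators that are locally solvable at $0$ and some do not.*

For example, when $m=2$, a flat real perturbation of $a=1+x^4$ can destroy solvability, but no flat real perturbation of $1+x^2$ can.

The small eigenvalue studied in [2] is replaced here by a pseudodifferential operator $\Lambda$ in $t$. This reduction is the method of Grushin [4] and Sjöstrand [12]. It was developed by Helffer [5] and by Parenti and Parmeggiani [9], who also applied it to solvability [10]. For general $m$ it was carried out by Mughetti [8] in a study of hypoellipticity. Section 2 gives the version we need.

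The new work lies in analyzing $\Lambda$. If its leading coefficient is not flat, it reduces to an ordinary differential operator in the frequency variable. To make all its coefficients vanish with an analytic $a$, we bound each term of a perturbation series by the moment by which it must be divided, with no loss exponential in the degrees of the individual factors.

## 2. REDUCTION TO ONE VARIABLE

Put $D=-i\partial_t$, $b=a(0)$, $\alpha=(m-1)b$ and $q=(m-1)(a-b)$. After cutting off outside a neighborhood of $0$, we may assume that $q,V\in C_0^\infty(\mathbf R^2)$ and that $\sup|q|$ is small. Then

$$-L=-\partial_x^2+x^{2m-2}D^2+x^{m-2}(\alpha+q)D-V.$$

Write $q\sim\sum q_n(t)x^n$. For functions of $t$ or of $(x,t)$, set $\|g\|_s=\|(1+D^2)^{s/2}g\|_{L^2}$. Define

$$H_\rho=-\rho^{-1}\partial_y^2+\rho y^{2m-2}+\alpha y^{m-2},\qquad H=H_1.$$

We use the following standard facts; see [8, §2] and the references there. The operator $H$ is Fredholm of index zero from $\{f\in L^2:f'',y^{2m-2}f\in L^2\}$ to $L^2(\mathbf R)$. For such $f$, $Hf\in\mathcal S$ implies $f\in\mathcal S$, with estimates locally uniform in $\alpha\in\mathbf C$. The kernel is nonzero exactly when $b\in\Sigma_m$ and, if $m$ is even, $b<0$. It is then one dimensional.

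The reflection $t\mapsto-t$ replaces $b$ by $-b$. So whenever $b\in\Sigma_m$ we assume that $b<0$, and define the $P_n$ for $b>0$ by reflection. In the rest of this section $b\in\Sigma_m$. Fix a real $\psi\in\ker H$ of norm $1$, and put

$$\mu_n=\int_{\mathbf R}y^{m-2+n}\psi^2\,dy,\qquad n\ge0.$$

**Lemma 2.1.** *If $d\mid n$, then $\mu_n\neq0$.*

This is clear if $m+n$ is even. The remaining case is proved in Section 7.

All pseudodifferential operators will act in $t$. Let $\Pi=\pi(D)$, where $\pi$ is smooth, vanishes for $\tau\le1$ and equals $1$ for $\tau\ge2$. Write $\varepsilon=\tau^{-1/m}$. A *Poisson operator* is one of the form

$$Kv(x,t)=(2\pi)^{-1}\int e^{it\tau}k(x/\varepsilon,t,\tau)\hat v(\tau)\,d\tau,$$

where $k(\cdot,t,\tau)$ is an $\mathcal S$-valued symbol of type $(1,0)$ supported in $\tau\ge1$. Then $x^i\partial_x^j[k(x/\varepsilon,t,\tau)]$ is an $L^2(dx)$-valued symbol of type $(1,0)$ for all $i,j$, so the usual calculus applies. The sign $\equiv$ denotes equality modulo symbols of order $-\infty$. Commutators with $\Pi$ have order $-\infty$.

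Let $Q=-L\Pi D^{-1}$, and let $R$ be the Poisson operator with $k=\pi(\tau)\varepsilon^{(m-3)/2}\psi(y)$. It is bounded on $L^2$.

**Lemma 2.2.** *There are Poisson operators $K,K'$, and a scalar operator $\Lambda$ with symbol supported in $\tau\ge1$ and asymptotic to $\sum_{n\geq0}\Lambda_n(t)\varepsilon^n$, such that*

$$QK\equiv R\Lambda,\qquad Q^*K'\equiv R\Lambda^*,\qquad R^*K\equiv R^*K'\equiv\Pi.\tag{2.1}$$

*If $V=0$ and $q$ is real, then $\Lambda\equiv\Lambda^*$.*

*Proof.* Seek the symbol of $K$ in the form $\varepsilon^{-(m-1)/2}\Phi$, with $\Phi\sim\sum\varepsilon^n\Phi_n(y,t)$. By the composition formula, the symbol of $QK$ has the expansion $\varepsilon^{(m-3)/2}\mathcal Q\Phi$, where

$$\mathcal Q=H_\rho+y^{m-2}q(\varepsilon y,t)-\varepsilon^2V(\varepsilon y,t)\rho^{-1},\qquad\rho=1+\varepsilon^mD,\tag{2.2}$$

is expanded in powers of $\varepsilon$. Define $\psi^{[l]}\in\mathcal S$ by

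$$\frac{\tau^l}{l!}\partial_\tau^l\big[\varepsilon^{(m-3)/2}\psi(x/\varepsilon)\big]=\varepsilon^{(m-3)/2}\psi^{[l]}(x/\varepsilon).$$

The conditions on $K$ become

$$\mathcal Q\Phi=\sum_{l,n}\psi^{[l]}(\varepsilon^mD)^l\Lambda_n\varepsilon^n,\qquad\sum_l\int\psi^{[l]}(\varepsilon^mD)^l\Phi\,dy=1.\tag{2.3}$$

The coefficient of $\varepsilon^n$ prescribes $\mathcal G(q_0(t))(\Phi_n,\Lambda_n)$ in terms of earlier coefficients, where

$$\mathcal G(z)(f,\lambda)=\Big((H+zy^{m-2})f-\lambda\psi,\ \int f\psi\Big).$$

By the facts recalled above, $\mathcal G(z)$ is invertible for small $|z|$, and its inverse preserves $\mathcal S\times\mathbf C$ and is holomorphic in $z$. So (2.3) has a unique solution, and asymptotic summation gives $K$ and $\Lambda$.

The same construction for $Q^*$ gives $K'$ and $\Lambda'$, and

$$\Lambda\equiv K'^*R\Lambda\equiv K'^*QK\equiv\Lambda'^*R^*K\equiv\Lambda'^*.$$

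If $V=0$ and $q$ is real, the two formal systems coincide, so $\Lambda'\equiv\Lambda$. □

All estimates in this construction are uniform when $q$ ranges over a bounded subset of $C_0^\infty$ with $\sup|q|$ small. The asymptotic sums can be taken to depend continuously on parameters in such a family.

**Lemma 2.3.** *We have*

$$\Lambda_n=F_n(q_0)q_n+W_n,\qquad F_n(0)=\mu_n,\tag{2.4}$$

*where $F_n$ is holomorphic and $W_0=0$. For $n\geq1$, $W_n$ is a polynomial in the $q_j$ with $j<n$, the $V_j$ with $j\le n-2$, and their derivatives, with coefficients holomorphic in $q_0$. It vanishes when $q=V=0$.*

*For even $m$, $\Lambda_n=0$ for every odd $n$. For odd $m$, replacing $a,V$ by $a(-x,-t),V(-x,-t)$ replaces $\Lambda_n(t)$ by $(-1)^n\Lambda_n(-t)$.*

*Proof.* Pairing the equation of order zero with $\psi$ gives $\Lambda_0=q_0\int y^{m-2}\Phi_0\psi$, and $\Phi_0=\psi$ where $q_0=0$. For $n\ge1$, $q_n$ first enters (2.3) through the term $\varepsilon^nq_ny^{m-2+n}\Phi_0$. Induction gives the form (2.4), and pairing with $\psi$ gives $F_n(0)$. When $q=V=0$, the solution is $\Phi=\psi$ with all $\Lambda_n=0$.

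The last two assertions follow from uniqueness in (2.3). For even $m$ substitute $(y,\varepsilon)\mapsto(-y,-\varepsilon)$, noting that all $\psi^{[l]}$ have the parity of $\psi$. For odd $m$ substitute $(t,\varepsilon)\mapsto(-t,-\varepsilon)$, which preserves $\varepsilon^mD$. □

Set $q_0=0$. By Lemma 2.1, the equations $\Lambda_d=\Lambda_{2d}=\dots=0$ can be solved successively for $a_d,a_{2d},\dots$. The solutions define $P_d,P_{2d},\dots$, which have no constant terms.

For general coefficients, (2.4) now shows that **$\nu$ is the least $n$ for which $\Lambda_n$ is not flat**. It also shows that the relations $a_n=P_n$ with $n<\nu$ hold near $0$ if and only if the $\Lambda_n$ with $n<\nu$ vanish near $0$.

If $V=0$, then $P_n$ is real for real arguments. Indeed, by induction choose a real $a$ with these arguments, satisfying the earlier relations and with $a_n=0$. Near $t=0$ the leading coefficient of $\Lambda\equiv\Lambda^*$ is then $-(m-1)\mu_nP_n$, which must be real.

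## 3. SOLVABILITY

Say that a scalar operator $A$ has property (S) if there are an open interval $I\ni0$ and $s,M\in\mathbf R$ such that, for all $N$,

$$\|\Pi v\|_s\le C_N\big(\|Av\|_M+\|v\|_{-N}\big),\qquad v\in C_0^\infty(I).\tag{S}$$

**Lemma 3.1.** *If $b\notin\Sigma_m$, then $L$ is locally solvable at $0$. The same holds for $b\in\Sigma_m$ if $\Lambda^*$ has property (S), provided that for odd $m$ this is also true for the coefficients $a(-x,-t),V(-x,-t)$.*

*Proof.* The Fredholm property gives

$$\|f\|_{L^2}+\|y^{m-2}f\|_{L^2}\le C\Big(\|H^*f\|_{L^2}+\Big|\int f\psi\Big|\Big).$$

If $H$ is injective, omit the last term, and omit the terms containing $R$ below. Let $g\in C_0^\infty((-\delta,\delta)^2)$, with $\delta<1$. Scaling and Plancherel's theorem yield

$$\|\Pi g\|_{s-1+2/m}+\|x^{m-2}\Pi g\|_s\le C_0\big(\|H_D^*\Pi g\|_s+\|R^*g\|_s\big),$$

where $H_D$ is written in the variable $x$, and $C_0$ is independent of $s$. Now

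$$H_D^*\Pi g=Q^*g-\Pi\bar qx^{m-2}g+\Pi D^{-1}\bar Vg.$$

The last two terms have total norm at most

$$\sup|q|\,\|x^{m-2}\Pi g\|_s+C\|\Pi g\|_{s-1}+C\|g\|_{-N}.$$

Absorb the first term by the smallness of $q$, and the second by interpolation. This gives

$$\|\Pi g\|_{s-1}\le C\big(\|L^*g\|_s+\|R^*g\|_s+\|g\|_{-N}\big).$$

Take $\zeta\in C_0^\infty(I)$ equal to $1$ near $[-\delta,\delta]$, and apply (S) to $v=\zeta R^*g$. The difference $v-R^*g$ is a smoothing operator applied to $g$, and $\Lambda^*R^*\equiv K^*Q^*$. Hence, for some $M'$,

$$\|\Pi g\|_{s-1}\le C\big(\|L^*g\|_{M'}+\|g\|_{-N}\big).$$

The corresponding estimate for negative frequencies follows by reflection. If $b\notin\Sigma_m$ or $m$ is even, use $t\mapsto-t$, after which $H$ is injective. Otherwise use $(x,t)\mapsto(-x,-t)$. Thus for some $r,M''$,

$$\|g\|_r\le C\big(\|L^*g\|_{M''}+\|g\|_{r-2}\big),$$

with $C$ independent of small $\delta$. Poincaré's inequality in $x$ gives

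$$\|g\|_{r-2}\le C\delta^2\|\partial_x^2g\|_{r-2}\le C\delta^2\big(\|L^*g\|_{r-2}+\|g\|_r\big).$$

Taking $M''\ge r-2$ and $\delta$ small, we get $\|g\|_r\le C\|L^*g\|_{M''}$. The Hahn–Banach theorem gives local solvability. □

We use the formal theorem of Hukuhara and Turrittin [14, §19]. For each square matrix $\mathcal A$ over the field of formal Puiseux series in $1/\tau$, there is an invertible $F$ over that field with

$$F^{-1}\mathcal AF-F^{-1}F'=\Delta+\tau^{-1}J.$$

Here $J$ is constant, $\Delta$ is diagonal, and each entry of $\Delta$ is a finite linear combination of powers $\tau^r$ with $r>-1$.

**Lemma 3.2.** *Let the symbol of $A$ be supported in $\tau\ge1$ and asymptotic to $\sum A_n(t)\varepsilon^n$. Suppose that for some $n_0$, $A_n$ vanishes near $0$ for $n<n_0$ and $A_{n_0}$ is not flat. Then $A$ has property (S), with $s=0$.*

*Proof.* After localizing and composing with a power of $D$, we may assume that $n_0=0$. Let $A_0$ vanish to order $k$ at $0$ and nowhere else near $\bar I$. If $k=0$, use ellipticity.

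Otherwise every smooth function near $\bar I$ is a smooth multiple of $A_0$ plus a polynomial of degree less than $k$. Apply this division successively to each power of $\varepsilon$. We obtain $E$ of order zero, and symbols $b_j(\tau)$ with expansions in powers of $\varepsilon$, such that on $C_0^\infty(I)$

$$EA\equiv B:=\Pi t^k+\sum_{j<k}b_j(D)t^j.$$

For $\tau\ge2$ the vector $w=(\hat v,\hat v',\dots,\hat v^{(k-1)})$ therefore satisfies $w'-\mathcal Aw=f$, where $|f|=|\widehat{Bv}|$ and $\mathcal A$ has an expansion in powers of $\varepsilon$.

Truncate the formal matrix $F$ at a high order. For large $\tau$, both $F$ and $F^{-1}$ are polynomially bounded, and $Z=F^{-1}w$ satisfies

$$Z'-\Delta Z=O(\tau^{-1})Z+F^{-1}f.\tag{3.1}$$

For each diagonal entry $p$ of $\Delta$, the function $\tau\operatorname{Re}p$ is identically zero or tends to $\pm\infty$. Given $\sigma>0$, the function $\sigma+\tau\operatorname{Re}p$ thus has constant sign and modulus at least $\sigma$ for $\tau\ge\tau_\sigma$. For $z\in\mathcal S$ supported there,

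$$-\operatorname{Re}\int(z'-pz)\bar z\,\tau^{2\sigma}d\tau=\int(\sigma+\tau\operatorname{Re}p)|z|^2\tau^{2\sigma-1}d\tau,$$

so that

$$\sigma\|\tau^{\sigma-1/2}z\|_{L^2}\le\|\tau^{\sigma+1/2}(z'-pz)\|_{L^2}.$$

Apply this to the components of $Z$, cut off to $\tau\ge\tau_\sigma$. Choose $\sigma$ large enough to absorb the term $O(\tau^{-1})Z$ in (3.1), and to ensure that $|F|\le C\tau^{\sigma-1/2}$. The cutoff errors involve $w$ only on a bounded interval, where it is $O(\|v\|_{-N})$. Hence $\|\Pi v\|_0\le C(\|Bv\|_M+\|v\|_{-N})$ for some $M$, and (S) follows. □

Under the hypothesis of the second conclusion of Theorem 1.2, Lemma 3.2 applies to $\Lambda^*$. For odd $m$ it also applies after reflection, by Lemma 2.3. That conclusion therefore follows from Lemma 3.1.

## 4. NONSOLVABILITY

If $L$ is locally solvable at $0$, then by Hörmander's necessary condition [6, §6.1] there is an integer $B$ such that

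$$\Big|\int f\bar g\Big|\le B\|f\|_{C^B}\|L^*g\|_{C^B},\qquad f,g\in C_0^\infty\big((-1/B,1/B)^2\big).\tag{4.1}$$

**Lemma 4.1.** *Let $J\subset(-1/B,1/B)$ be an open interval. Let $v_h$ be supported in a fixed compact subset of $J$. Suppose that as $h\to0^+$, for all $s\in\mathbf R$,*

$$\|\Pi v_h\|_0\to1,\qquad\|v_h\|_s=O(h^{-s}),\qquad\|\Lambda^*v_h\|_s=O(h^\infty).\tag{4.2}$$

*Then for small $h$, (4.1) fails for some $f=g$ supported in $(-1/B,1/B)\times J$. This remains true if $q$ depends on $h$, within a bounded subset of $C_0^\infty$ with $\sup|q|$ small.*

*Proof.* Choose $\zeta\in C_0^\infty((-1/B,1/B)\times J)$ equal to $1$ near the product of $\{0\}$ with the given compact set. Put $g=\zeta K'v_h$.

Smoothing operators send $v_h$ to $O(h^\infty)$. The operator $K'$ is pseudolocal in $t$ and has order $-\infty$ away from $x=0$. So $g-K'v_h=O(h^\infty)$ in every Sobolev norm in $(x,t)$.

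By (2.1), $L^*K'\equiv-DR\Lambda^*$, whence $\|L^*g\|_{C^B}=O(h^\infty)$. Also $\|g\|_{C^B}=O(h^{-C})$. But $R^*g=\Pi v_h+O(h^\infty)$, so $\|g\|_0$ is bounded below. □

Suppose that $\nu=\infty$. Take $v_h=h^{-1/4}e^{it/h}f(h^{-1/2}t)$, where $f\in C_0^\infty$ has $L^2$ norm $1$. Every $\Lambda_n$ is flat, so $\overline{\Lambda_n}v_h=O(h^\infty)$ in every Sobolev norm. Since $\Lambda^*-\sum_{n<N}\Pi D^{-n/m}\overline{\Lambda_n}$ has order $-N/m$, (4.2) holds. Thus (4.1) fails for every $B$, and Theorem 1.2 is proved.

## 5. CONVERGENCE

The uniqueness assertions of Theorem 1.1 follow from Theorem 1.2, since the relations $a_n=P_n$ determine the Taylor series of $a$. The additional properties of $a$ follow from those of the $P_n$. It remains to prove the following.

**Proposition 5.1.** *Let $V$ and $o$ be analytic germs, with $o$ odd, and $o=0$ if $m$ is odd. There is a convergent series $u=\sum_{j\ge1}u_j(t)x^{dj}$ such that $\nu=\infty$ for $q=u+(m-1)o$.*

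Throughout this section $q_0=0$, and $s$ stands for $|y|^m/m$. We first replace the equations $\Lambda_n=0$ by more explicit ones.

Let $\chi$ solve $H\chi=0$ with $\psi\chi'-\psi'\chi=1$. For even $m$, take $\chi$ of parity opposite to $\psi$. Put

$$\psi_\rho(y)=\psi(\rho^{1/m}y),\qquad\chi_\rho(y)=\rho^{1-1/m}\chi(\rho^{1/m}y).$$

Let $\kappa=-\alpha/(2m)\ge1/4$, $\kappa_+=\kappa$ and $\kappa_-=(-1)^m\kappa$. On each half line the equation $Hf=0$ has two solutions asymptotic to $|y|^{-(m-1)/2}s^{\kappa_\pm}e^{-s}$ and $|y|^{-(m-1)/2}s^{-\kappa_\pm}e^{s}$. These asymptotics extend analytically to closed subsectors of $|\arg(\pm y)|<\pi/(2m)$; see [11, Chapter 2]. Thus for $|\rho-1|\le1/2$ and $\pm y\ge0$,

$$|\psi_\rho(y)|\le Cw(y)e^{-\varphi_\rho(s)},\qquad|\chi_\rho(y)|\le Cw(y)e^{\varphi_\rho(s)},\tag{5.1}$$

where

$$w(y)=(1+|y|)^{-(m-1)/2},\qquad\varphi_\rho(s)=s\operatorname{Re}\rho-\kappa_\pm\log(1+s).$$

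Put $M_n=(m/2)^{n/m}\Gamma(n/m+2\kappa)$. The same asymptotics show that $\mu_n/M_n$ has a positive limit as $n\to\infty$ through multiples of $d$. Indeed, the two half lines contribute equally for even $m$, and the positive one dominates for odd $m$. By Lemma 2.1,

$$|\mu_n|\ge cM_n\qquad\text{whenever }d\mid n.\tag{5.2}$$

For $\pm y>0$ define

$$G_\rho f(y)=\chi_\rho(y)\int_y^{\pm\infty}\psi_\rho f+\psi_\rho(y)\int_0^y\chi_\rho f.\tag{5.3}$$

Then $H_\rho G_\rho f=f$ for $y\ne0$, and the kernel $G_\rho(y,y')$ vanishes when $yy'<0$. For $s'\ge s$ we have $\varphi_\rho(s')-\varphi_\rho(s)\ge-C$. So (5.1) gives

$$|G_\rho(y,y')|\le Cw(y)w(y')e^{-|\varphi_\rho(s)-\varphi_\rho(s')|}.\tag{5.4}$$

Put $q^0=q$ and $q^1=-x^2V$, with Taylor coefficients $q_n^p(t)$. By (2.2), $\mathcal Q=H_\rho+\mathcal W$, where

$$\mathcal W=\sum_{p=0,1}\sum_{n>p}\varepsilon^nq_n^p(t)\,y^{m-2+n}(y^m\rho)^{-p}.$$

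Substitute $\rho=1+\varepsilon^mD$ in the Taylor expansions at $\rho=1$, and define formal series in $\varepsilon$ by

$$\Psi=\sum_{k\ge0}(-G_\rho\mathcal W)^k\psi,\qquad\Omega=\int_{\mathbf R}\psi_\rho\mathcal W\Psi\,dy.$$

By (5.4) and Cauchy's estimate, each Taylor coefficient of the kernel is bounded by $e^{-|s-s'|}$ times a polynomial in $s,s'$. So the coefficients of $\Psi$ decrease rapidly in $y$.

**Lemma 5.2.** *If $\Omega=0$ on a neighborhood of $t=0$, then $\nu=\infty$.*

*Proof.* We have $\mathcal Q\Psi=0$ for $y\neq0$. When $\Omega=0$, the two formulas (5.3) for $G_\rho\mathcal W\Psi$ coincide. By induction on the power of $\varepsilon$, the coefficients of $\Psi$ are then smooth across $y=0$, and by the differential equation they lie in $\mathcal S$.

Let $K_1$ be a Poisson operator with expansion $\varepsilon^{-(m-1)/2}\Psi$ near $t=0$. There $\Lambda R^*K_1\equiv K'^*QK_1$ has order $-\infty$, while $R^*K_1$ has leading coefficient $1$. So every $\Lambda_n$ vanishes near $0$. □

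For multi-indices $\mathbf n,\mathbf p$ of length $k$, with $p_i\in\{0,1\}$ and $n_i>p_i$, define

$$T_{\mathbf n\mathbf p}(\rho_0,\dots,\rho_k)=\int_{\mathbf R^k}\psi_{\rho_0}(y_1)\psi_{\rho_k}(y_k)\prod_{i=1}^{k-1}G_{\rho_i}(y_{i+1},y_i)\prod_{i=1}^ky_i^{m-2+n_i}(y_i^m\rho_{i-1})^{-p_i}\,dy.$$

The bound (5.8) below shows that this is holomorphic near $(1,\dots,1)$. By scaling, it is homogeneous of degree $-(|\mathbf n|+m-1)/m$. By reflection, it vanishes unless $d$ divides $|\mathbf n|$. Writing $D_i$ for $D$ acting on the $i$-th factor, we have

$$\Omega=\sum_{k\geq 1}\sum_{\mathbf n,\mathbf p}(-1)^{k-1}\varepsilon^{|\mathbf n|}T_{\mathbf n\mathbf p}(\rho_0,\dots,\rho_k)\prod_iq_{n_i}^{p_i},\qquad\rho_i=1+\varepsilon^m(D_1+\dots+D_i).$$

On the hyperplane $\rho_0+\rho_k=2$, use the coordinates $\sigma_i=\rho_i-\rho_{i-1}$ and expand $T_{\mathbf n\mathbf p}=\sum_{\mathbf l}c_{\mathbf n\mathbf p\mathbf l}\sigma^{\mathbf l}$. Factoring out $(\rho_0+\rho_k)/2$ by homogeneity gives

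$$\Omega=\sum_{d\mid N}\varepsilon^N\big(1+\tfrac12\varepsilon^mD\big)^{-(N+m-1)/m}\omega_N,$$

where

$$\omega_N=\sum_{|\mathbf n|+m|\mathbf l|=N}(-1)^{k-1}c_{\mathbf n\mathbf p\mathbf l}\prod_{i=1}^kD^{l_i}q_{n_i}^{p_i}.\tag{5.5}$$

The term with $k=1$ and $p_1=l_1=0$ is $\mu_Nq_N$. It suffices to solve $\omega_N=0$ for all $N$. The main estimate is the following.

**Lemma 5.3.** *Put $N_i=n_i+ml_i$ and $N=\sum N_i$. There is $C$, depending only on $m$ and $b$, such that*

$$|c_{\mathbf n\mathbf p\mathbf l}|\le C^{k+|\mathbf l|}M_N\prod_iN_i^{-l_i}.\tag{5.6}$$

*Proof.* We estimate $T_{\mathbf n\mathbf p}$ on the polydisc

$$\rho_0+\rho_k=2,\qquad|\sigma_i|\le N_i/(4N),\tag{5.7}$$

where $|\rho_i-1|\le1/8$. The integrand vanishes unless all $y_i$ have the same sign. Divide the domain into $2k$ parts, according to that sign and the index $j$ for which $s_j=S:=\max_i s_i$.

Put $s_0=s_{k+1}=0$. In (5.1) and (5.4), bound the exponential attached to $\rho_i$ by $\exp(\varphi_{\rho_i}(s_i)-\varphi_{\rho_i}(s_{i+1}))$ for $i<j$, and by its reciprocal for $i\ge j$. The logarithms telescope. For the linear terms, summation by parts gives

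$$\sum_{i<j}\rho_i(s_{i+1}-s_i)+\sum_{i\ge j}\rho_i(s_i-s_{i+1})=(\rho_0+\rho_k)S+\sum_{1\le i<j}\sigma_i(S-s_i)-\sum_{i>j}\sigma_i(S-s_i).$$

Put $n_i'=n_i-p_i$, so that $n_i'\ge\max(1,n_i/2)$. Since $w(y)^2|y|^{m-2+n_i-mp_i}\le|y|^{n_i'-1}$, the integrand is at most

$$C^k(1+S)^{2\kappa}\exp\Big(-S\operatorname{Re}(\rho_0+\rho_k)+\sum_i|\sigma_i|(S-s_i)\Big)\prod_i|y_i|^{n_i'-1}.\tag{5.8}$$

Let $n'=\sum n_i'$, $\lambda=n'/m$ and $\theta_i=s_i/S$. Using (5.7), $S\le N/m+(S-\lambda)_+$, and $1-\theta\le\log(1/\theta)$, we obtain

$$\sum_i|\sigma_i|(S-s_i)\le\frac{(S-\lambda)_+}4+\frac{|\mathbf l|}4+\sum_i\frac{n_i'}{2m}\log\frac1{\theta_i}.$$

For $i\ne j$ we have

$$|y_i|^{n_i'-1}d|y_i|=(mS)^{n_i'/m}\theta_i^{n_i'/m}\frac{d\theta_i}{m\theta_i},\qquad\int_0^1\theta^{n_i'/(2m)}\frac{d\theta}{m\theta}\le2.$$

Therefore

$$|T_{\mathbf n\mathbf p}|\le C^{k+|\mathbf l|}m^\lambda\int_0^\infty S^{\lambda-1}(1+S)^{2\kappa}e^{-2S}\big(1+e^{(S-\lambda)/4}\big)\,dS.$$

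Because $\frac74e^{1/4}>2$, the integral is at most $C2^{-\lambda}\Gamma(\lambda+2\kappa)$. Put $n=|\mathbf n|$. Since $0\le n-n'\le k$ and $M_{i-1}\le CM_i$, it follows that $|T_{\mathbf n\mathbf p}|\le C^{k+|\mathbf l|}M_n$. Cauchy's inequality on (5.7) gives

$$|c_{\mathbf n\mathbf p\mathbf l}|\le C^{k+|\mathbf l|}M_n(4N)^{|\mathbf l|}\prod_iN_i^{-l_i}.$$

Finally, $M_{i+m}=(i/2+m\kappa)M_i\ge\frac14(i+m)M_i$. If $l=|\mathbf l|\ge1$, then

$$\frac{M_N}{M_n}\ge\prod_{i=1}^l\frac{n+im}4\ge\prod_{i=1}^l\frac{iN}{4l}\ge\Big(\frac N{4e}\Big)^l.$$

This proves (5.6). □

*Proof of Proposition 5.1.* For $f=\sum f_{nl}x^nt^l$ define the majorant norm

$$|f|_r=\sum|f_{nl}|\,r^{n+l}\binom{n+l}l^{-1}.$$

It is submultiplicative, by Vandermonde's identity. Series of finite norm form a Banach algebra, and converge for $|x|,|t|<r/2$. For $g=t^l$ with $l\geq1$,

$$\frac{|x^{n+m}Dg|_r}{|x^ng|_r}=r^{m-1}\frac{(n+1)\cdots(n+m)}{(n+l+1)\cdots(n+l+m-1)}\le r^{m-1}(n+m).$$

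Hence for every series $g(t)$,

$$|x^{N_i}D^{l_i}g|_r\le(r^{m-1}N_i)^{l_i}\,|x^{n_i}g|_r.\tag{5.9}$$

The equations $\omega_N=0$ are equivalent to $u=\mathcal F(u+(m-1)o,-x^2V)$, where

$$\mathcal F(q^0,q^1)={\sum}'(-1)^k\frac{c_{\mathbf n\mathbf p\mathbf l}}{\mu_N}\prod_{i=1}^kx^{N_i}D^{l_i}q_{n_i}^{p_i}.$$

The sum runs over all terms with $d\mid N$, except those with $k=1$ and $p_1=l_1=0$.

By (5.2), (5.6) and (5.9), the sums over $\mathbf l$ are dominated by geometric series of ratio $Cr^{m-1}$. So the $k$-linear part of $\mathcal F$ has norm at most $C_1^k$, uniformly for small $r$. Its linear part in $q^0$ has norm $O(r^{m-1})$, since only $l_1\ge1$ occurs there.

Fix $\delta>0$ so that the terms with $k\ge2$ have total Lipschitz constant at most $1/4$ for $|q^0|_r,|q^1|_r\le2\delta$. Both $|o|_r$ and $|x^2V|_r$ tend to $0$ with $r$. For small $r$, the map $u\mapsto\mathcal F(u+(m-1)o,-x^2V)$ is therefore a contraction of the ball $|u|_r\le\delta$ of series containing only positive powers of $x^d$. Its fixed point is analytic, and Lemma 5.2 applies. □

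This completes the proof of Theorem 1.1.

## 6. FLAT PERTURBATIONS

In this section $V=0$ and $a$ is real, so that $\Lambda\equiv\Lambda^*$.

*Proof of the first conclusion of Theorem 1.3.* The case $\nu=0$ is contained in Theorem 1.2. Let $\nu=d$. It suffices to verify (S) for $\Lambda$, since the reflected coefficient for odd $m$ satisfies the same hypotheses.

Now $\Lambda_0$ is flat, and $\Lambda_d=t^kf(t)$, with $f$ nonvanishing near the closure of a small symmetric interval $I$. The operator $A=\Lambda-\Lambda_0\Pi$ satisfies Lemma 3.2. Both $\Lambda_0$ and $\Lambda_d$ are real, as leading coefficients of $\Lambda\equiv\Lambda^*$ and of $A\equiv A^*$. Put $s=-(1+d/m)/2$ and $s'=s-1/(2m)\geq-2$.

The commutator $[\Lambda_0\Pi,t^{k+1}]$ is smoothing. So near $\bar I$ the symbol of $i[\Lambda,t^{k+1}]$ is

$$-(k+1)(d/m)f(t)\,t^{2k}\tau^{2s}$$

for large positive $\tau$, modulo order $2s'$. Up to sign, this is a square. For $v\in C_0^\infty(I)$, the quadratic form of the commutator is bounded by $2|\langle\Lambda v,t^{k+1}v\rangle|+C\|v\|_{-N}^2$. Consequently

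$$\|\Pi t^kv\|_s\le C\big(\|\Lambda v\|_2+\|\Pi v\|_{s'}+\|v\|_{-N}\big).\tag{6.1}$$

Choose $0<\gamma<1/2$ with $k\gamma<1/(2m)$. Let $\Theta$ have symbol $\pi(\tau)\zeta(t\tau^\gamma)\in S^0_{1,\gamma}$, where $\zeta\in C_0^\infty(I)$ equals $1$ near $0$. Then $\Lambda_0\Theta$ is smoothing.

Modulo order $-\infty$, the symbol of $[\Lambda,\Theta]$ is supported in a region $c\le|t|\tau^\gamma\le C$. In every such region $\Lambda$ is elliptic in $S_{1,\gamma}^{-k\gamma-d/m}$. Hence $[\Lambda,\Theta]\equiv E\Lambda$ for some $E$ of finite order, and $A\Theta\equiv(\Theta+E)\Lambda$. Applying Lemma 3.2 to $\Theta v\in C_0^\infty(I)$ gives

$$\|\Theta v\|_0\le C\big(\|\Lambda v\|_M+\|v\|_{-N}\big).\tag{6.2}$$

On the other hand, division of its right symbol by $t^k$ shows that $\Pi-\Theta\equiv E_1\Pi t^k$ on $C_0^\infty(I)$, with $E_1$ of order $k\gamma$. By (6.1) and (6.2), with $M\geq2$,

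$$\|\Pi v\|_{s-k\gamma}\le C\big(\|\Lambda v\|_M+\|\Pi v\|_{s'}+\|v\|_{-N}\big).$$

Since $s'<s-k\gamma$, interpolation absorbs the middle term and gives (S). □

*Proof of the second conclusion.* Here $\nu\ge2d$. Subtract from $a$ the real flat function $\sum_{n<\nu,\ d\mid n}x^n(a_n-P_n)$. The resulting operator is locally solvable by Theorem 1.2. We start from this operator, for which $\Lambda_n=0$ near $0$ for $n<\nu$, while $\Lambda_\nu$ is real there and not flat.

Fix $B$. Choose an interval $J\subset(-1/B,1/B)$ close to $0$, with $0\notin\bar J$, on which $\Lambda_\nu\ne0$. Fix $t_0\in J$, and a real $\zeta\in C_0^\infty(J)$ equal to $1$ near $t_0$. For $|E|\le1$ and $\eta=h^{d/m}$, put

$$f_1=-2\zeta\Lambda_\nu,\qquad f_2=\big(1+E+(t-t_0)^2\big)\zeta\Lambda_\nu.$$

Add to $q$ the function

$$\eta^2\mu_{\nu-2d}^{-1}\,x^{\nu-2d}f_2(t)+\eta\,\mu_{\nu-d}^{-1}\,x^{\nu-d}f_1(t),\tag{6.3}$$

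cut off in $x$. Denote the new scalar operator by $\tilde\Lambda$. By Lemma 2.3, in $C^\infty(J)$,

$$\tilde\Lambda_{\nu-2d}=\eta^2f_2+O(\eta^3),\qquad\tilde\Lambda_{\nu-d}=\eta f_1+O(\eta^2),\qquad\tilde\Lambda_\nu=\Lambda_\nu+O(\eta).$$

The other coefficients of index less than $\nu$ vanish on $J$, and each later one stays bounded.

Let $p_{h,E}(t,\xi)$ be the Weyl symbol of $h^{-\nu/m}(\tilde\Lambda+\tilde\Lambda^*)/(2\Lambda_\nu(t_0))$, evaluated at $\tau=\xi/h$. It is real. As $h\to0$ it converges in $C^\infty$ near $(t_0,1)$, uniformly in $E$, to

$$p_E=\frac{\Lambda_\nu(t)}{\Lambda_\nu(t_0)}\,\xi^{-\nu/m}\Big[(\xi^{d/m}-1)^2+\big(E+(t-t_0)^2\big)\xi^{2d/m}\Big].$$

Take a cutoff $0\le\beta\le1$ supported in this neighborhood and equal to $1$ near $(t_0,1)$. Consider the semiclassical Weyl quantization [15]

$$A_{h,E}=\operatorname{Op}_h^w(\beta p_{h,E}+1-\beta).$$

It is selfadjoint, norm continuous in $E$, and differs from the identity by a compact operator. By Gårding's inequality and testing on coherent states, the bottom of its spectrum tends to $\min(\beta p_E+1-\beta)$, which has the sign of $E$. The intermediate value theorem gives $E(h)\to0$ for which the bottom of the spectrum is $0$. There is then a unit vector $w_h$ with $A_{h,E(h)}w_h=0$.

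The limiting symbol vanishes only at $(t_0,1)$. By ellipticity elsewhere,

$$v_h:=\zeta_1(t)\zeta_2(hD)w_h=w_h+O(h^\infty)\quad\text{in }L^2,$$

where $\zeta_1,\zeta_2$ are cutoffs equal to $1$ near $t_0$ and $1$, with product supported in the interior of $\{\beta=1\}$. Therefore $\tilde\Lambda^*v_h=O(h^\infty)$ in $L^2$. Since $\|v_h\|_s=O(h^{-s})$ for all $s$, interpolation gives (4.2). By Lemma 4.1, for small $h$ the perturbed operator violates (4.1) on $(-1/B,1/B)\times J$. We may also require (6.3) to have $C^B$ norm at most $2^{-B}$.

Do this for $B=1,2,\dots$, with pairwise disjoint intervals $J$, and add all the perturbations. Their sum is real, smooth and flat at $0$. Since $L$ is a local operator, each violation persists, so the resulting operator is not locally solvable at $0$. □

## 7. THE CASE OF ODD $m$

We prove Lemma 2.1 for odd $m$ and odd $n$. Instead of the recurrence in $n$ used in [2], we use one in the parameter $\alpha$, in the spirit of the concatenations of [3], [13].

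Let $H^{(k)}$ denote $H$ with $\alpha=-(2k+1)m$, for $k\ge-1$. Put

$$\vartheta=y\partial_y-\tfrac12,\qquad A_k^\pm=y^m-(k+1)m\pm\vartheta,\qquad\gamma_k=(k+1)^2m^2-\tfrac14.$$

Direct computation gives

$$A_k^+A_k^-=y^2H^{(k)}+\gamma_k,\qquad A_k^-A_k^+=y^2H^{(k+1)}+\gamma_k.$$

Start from a real nonzero $u_{-1}\in\ker H^{(-1)}$, and define $u_{k+1}=A_k^-u_k$. Then $A_k^+u_{k+1}=\gamma_ku_k$, and $u_k$ spans $\ker H^{(k)}$. In particular, $u_{-1}$ is a multiple of $u_0(-y)$.

Write $[f]=\int y^{m-2+n}f\,dy$, $I_k=[u_k^2]$ and $J_k=[u_ku_{k+1}]$. Integration by parts gives $[f\vartheta g+g\vartheta f]=-(m+n)[fg]$. Apply this to

$$u_{k+1}^2-\gamma_ku_k^2=-(u_{k+1}\vartheta u_k+u_k\vartheta u_{k+1}),$$

and to the product of $u_k$ with the identity $u_{k+1}-\gamma_{k-1}u_{k-1}=-(m+2\vartheta)u_k$. The result is

$$I_{k+1}=\gamma_kI_k+(m+n)J_k,\qquad J_k=\gamma_{k-1}J_{k-1}+nI_k\qquad(k\ge0).\tag{7.1}$$

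The exponent $m-2+n$ is even when $m$ and $n$ are both odd, and in that case $I_k>0$ at once. The case left open in Section 2 is that of odd $m+n$, that is, odd $m$ and even $n\ge0$. The derivation of (7.1) did not use the parity of $n$, so we now take $n$ even.

The weight $y^{m-2+n}$ is then odd, while $u_{-1}u_0$ is even. Hence $J_{-1}=0$. Since $\gamma_k>0$ for $k\ge0$, (7.1) shows that all $I_k$ with $k\ge0$ are positive as soon as $I_0>0$.

Put $u=u_0$ and $v(y)=u(-y)$. Then $(y^m+\vartheta)u=cv$ for some constant $c$. Comparing values and first derivatives at $0$ gives $c=-1/2$. Thus

$$yu'+y^mu=\tfrac12(u-v),\qquad yv'-y^mv=\tfrac12(v-u).$$

Multiply these by $u$ and $v$ respectively, and subtract. For $y>0$ this gives

$$\Big(\frac{u^2-v^2}y\Big)'=-2y^{m-2}(u^2+v^2).$$

Integrating from $+\infty$ shows that $u^2>v^2$ on $(0,\infty)$. Therefore $I_0=\int_0^\infty y^{m-2+n}(u^2-v^2)\,dy>0$, and $\mu_n>0$ for every $n\ge0$. □

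## 8. GENERAL VECTOR FIELDS

**Proposition 8.1.** *Let $X_j$ be finitely many real analytic vector fields satisfying the bracket condition on an open set $U\subset\mathbf R^2$. There is a discrete set $Z\subset U$ with the following property. Near any point of $U\setminus Z$, every operator*

$$\sum X_j^2+i\sum a_{j,k}[X_j,X_k]+\sum b_jX_j+b_0$$

*with complex valued analytic coefficients is either elliptic or equivalent to an operator (1.2) with $a,V$ analytic. The equivalence consists of an analytic change of coordinates and multiplication on both sides by nonvanishing analytic functions.*

*Proof.* Let $\Delta\ge0$ be the determinant of the principal symbol, regarded as a quadratic form. By the bracket condition, $\Delta$ does not vanish on any open set, and the $X_j$ are not all tangent to any arc. Remove a discrete set $Z$. By analyticity we may then assume that $\{\Delta=0\}$ is a smooth curve, that $\Delta$ vanishes on it to a locally constant order $2m-2$, and that some $X_j$ is transverse to it at each point.

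Take the curve to be $x=0$. Complete the square in $\xi$ and straighten the resulting transverse vector field. The principal symbol becomes a nonvanishing multiple of $\xi^2+x^{2m-2}\gamma^2\tau^2$, with $\gamma>0$ analytic.

By the Cauchy–Kovalevskaya theorem, solve $z_x=ix^{m-1}\gamma z_t$ with $z(0,t)=t$. Then $z=t+x^mg$, where $g(0,t)=i\gamma(0,t)/m$. In the new coordinates $x(m\operatorname{Im}g)^{1/m}$ and $\operatorname{Re}z$, which we again call $x$ and $t$, we have $z=t+ix^m/m$. Every vector field annihilating $z$ is a multiple of $\partial_x-ix^{m-1}\partial_t$. So the principal symbol is now a nonvanishing multiple of $\xi^2+x^{2m-2}\tau^2$.

It follows that the coefficient of $\partial_t$ in each $X_j$ is divisible by $x^{m-1}$. After division by the nonvanishing factor, the operator has the form

$$X^2+Y^2+f_1\partial_x+x^{m-2}f_2\partial_t+f_0.$$

Conjugation by $\exp(-\frac12\int_0^xf_1\,dx)$ removes $f_1$ and preserves this form. □
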